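\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{A Short Proof of Gaussian\\ Rate-Distortion-Perception Universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a scalar Gaussian source under MSE distortion and squared Wasserstein-2 perception loss, Zhang, Qian, Chen \& Khisti \cite{zhang} showed that one representation serves every distortion-perception pair available at its rate. The proofs known to us first determine the optimal tradeoff and then check that the representation attains it. We give a proof in which the tradeoff is never computed. Any competing reconstruction is replaced by the multiple of a fixed Gaussian variable that has the same second moment. The triangle inequality shows that the perception loss does not increase, and the maximum entropy inequality shows the same for the distortion. We then recover the closed form of the rate-distortion-perception function as a corollary, and prove the asymptotic operational statement with an explicit code, without the strong functional representation lemma.
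\end{abstract}

\section{Introduction}

A lossy compression system can be judged by how close each output is to its input, and also by how close the distribution of the outputs is to that of the inputs. Blau \& Michaeli \cite{blau} combined these two criteria, distortion and perception, with a constraint on the rate. At a fixed rate the criteria compete, so one might expect each compromise between them to need its own encoder.

Zhang et al.\ \cite{zhang} introduced \emph{universal representations} to study this issue. Their central result \cite[Theorem 3]{zhang} says that for a scalar Gaussian source, keeping the encoder fixed costs no rate at all. They derive it from a closed formula for the rate-distortion-perception function. The conclusion, however, only compares two ways of reconstructing the source. Can the comparison be made directly, without knowing the optimal value on either side?

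We show that it can. Regard a reconstruction as a vector in $L^2$. The rate limits its \emph{angle} with the source, while the perception constraint limits its \emph{length}. A Gaussian representation supplies a direction that has the best possible angle and also has the law of the source. Turning any reconstruction into this direction, with its length unchanged, therefore harms neither loss. This exchange is Lemma~\ref{lem:exchange}. Together with data processing it gives the full theorem, for arbitrary constraint sets and arbitrary jointly Gaussian representations. The complete proof is Appendix~\ref{app:main}. The remaining appendices draw two consequences of the lemma and are not needed for the theorem.

\section{Related Works}

The original argument \cite{zhang} reduces the problem to jointly Gaussian reconstructions, using a lemma from estimation theory and a comparison of couplings. It then determines which constraints are active, solves for the rate, inverts the solution, and verifies that linear decoders reach the resulting boundary. Its operational meaning comes from the strong functional representation lemma \cite{li}, following Theis \& Wagner \cite{theiswagner}.

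Later derivations pass through conditional means. Xie et al.\ \cite{xie} recover the Gaussian formula from bounds for output-constrained coding. Qu et al.\ \cite[Sections III and IV-A]{qu} start from the description of the optimal decoder for a fixed representation \cite{freirich,zhang}. They optimize over the law of the conditional mean and observe that the optimizer does not depend on the perception constraint. Their result also covers limited common randomness. Its specialization to unlimited common randomness is the shortest earlier proof that we know.

Closest to our argument is the treatment of spherical sources by Zou, Hussein \& Chen \cite[Section II]{zou}. Within the same conditional-mean framework, they bound the transport cost by the reverse triangle inequality in $L^2$ and attain the bound by scaling a variable that has the source law. Scaling decoders already appear in \cite{zhang}, and the scaling of a reconstruction with perfect perception is also discussed in \cite{overview}. Both estimates that we use are classical. One is the entropy bound behind Shannon's Gaussian rate-distortion function \cite{cover}, which appears as a bound on correlation in \cite{qu}. The other is an uncentered form of the moment bound on $W_2$ in \cite{dowson}. Our contribution is to apply them to the competing reconstruction itself, so that an exchange takes the place of the optimization.

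The code in Appendix~\ref{app:code} also combines known ideas: spherical covering for Gaussian sources \cite{sakrison}, sending the index of the first accepted shared sample \cite{harsha}, and using rotational symmetry to obtain an exact output law \cite{theisagustsson,zou}.

\section{Rate-Distortion-Perception Representations}

Let $X\sim\N(\mu,\sigma^2)$ with $\sigma>0$. Logarithms are to base 2, $a_+=\max\{a,0\}$, and $\norm{Y}=(\E[Y^2])^{1/2}$. The distance $W_2(p_X,p_Y)$ is the infimum of $\norm{X'-Y'}$ over all couplings $(X',Y')$ of $p_X$ and $p_Y$. A real random variable $Y$, jointly distributed with $X$, \emph{meets} the pair $(D,P)\in[0,\infty]^2$ if
\[
\norm{X-Y}^2\le D \quad\text{and}\quad W_2^2(p_X,p_Y)\le P .
\]

\begin{definition}[iRDPF \cite{blau}]
The information rate-distortion-perception function and its sublevel sets are
\[
R(D,P)=\inf\{I(X;Y): Y\text{ meets }(D,P)\},\qquad
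\Omega(R)=\{(D,P):R(D,P)\le R\}.
\]
\end{definition}

Applying $x\mapsto(x-\mu)/\sigma$ to the source and to every reconstruction divides both losses by $\sigma^2$ and preserves mutual information. All proofs may therefore assume $X\sim\N(0,1)$. For $R\in[0,\infty]$ we write
\[
\rho_R=\sqrt{1-2^{-2R}},
\]
which is continuous and increasing in $R$, with $\rho_\infty=1$.

\subsection{Gaussian Case}

Our main tool says that one sufficiently correlated copy of the source, together with a choice of gain, meets every pair available at rate $R$.

\begin{lemma}[Exchange]\label{lem:exchange}
Let $X\sim\N(0,1)$, $R\in[0,\infty]$ and $(D,P)\in\Omega(R)$. There is a number $t\ge0$ such that $tS$ meets $(D,P)$ for every $S\sim\N(0,1)$ with $\E[XS]\ge\rho_R$.
\end{lemma}

If $R(D,P)$ is attained by a reconstruction $Y$ of finite distortion, one can simply take $t=\norm{Y}$. Nothing is required of the mean or the distribution of $Y$. The pair $(X,S)$ need not be jointly Gaussian, which will be useful when we construct a code.

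\subsection{Universal Representations}

A representation of $X$ is a random variable $Z$ produced by some transform $p_{Z|X}$. It may be vector valued.

\begin{definition}[iuRDPF \cite{zhang}]
Let $\Omega(p_{Z|X})$ consist of the pairs met by some $Y$ for which $X\leftrightarrow Z\leftrightarrow Y$ is a Markov chain. For a non-empty set $\Theta$ of pairs, put
\[
R(\Theta)=\inf\{I(X;Z):\Theta\subseteq\Omega(p_{Z|X})\},\qquad
R_\Theta=\sup_{(D,P)\in\Theta}R(D,P).
\]
The rate penalty is $A(\Theta)=R(\Theta)-R_\Theta$.
\end{definition}

The following is \cite[Theorem 3]{zhang}. We express $A(\Theta)=0$ as an equality of rates, so that it also makes sense when the rates are infinite.

\begin{theorem}[Gaussian universality]\label{thm:main}
Let $X\sim\N(\mu,\sigma^2)$ and let $\Theta$ be non-empty. Then $R(\Theta)=R_\Theta$. Furthermore, every $Z$ that is jointly Gaussian with $X$ and has $I(X;Z)=R_\Theta$ satisfies
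\[
\Theta\subseteq\Omega(p_{Z|X})=\Omega(I(X;Z)).
\]
\end{theorem}

The closed form \cite[Theorem 1]{zhang}, from which the original proof starts, can be obtained afterwards.

\begin{corollary}\label{cor:formula}
Let $m=\sigma-\sqrt P$. Then $R(D,P)$ is attained by a reconstruction jointly Gaussian with $X$, and
\[
R(D,P)=
\begin{cases}
-\frac12\log\Big(1-\big(\frac{\sigma^2+m^2-D}{2\sigma m}\big)^2\Big) & \text{if } m>\sqrt{|\sigma^2-D|},\\[1ex]
\big(\frac12\log\frac{\sigma^2}{D}\big)_+ & \text{otherwise.}
\end{cases}
\]
\end{corollary}

\subsection{Asymptotic Setting}

We next turn from representations to bits. Let $X^n$ consist of $n$ independent copies of $X$.

\begin{definition}[Asymptotic universal rate \cite{zhang}]
A code for $\Theta$ of blocklength $n$ has a shared seed $U$ independent of $X^n$. Its encoder maps $(X^n,U)$ to a word $M$ in a uniquely decodable binary code, which may depend on $U$. For each $(D,P)\in\Theta$, a decoder maps $(M,U)$ to a sequence $Y^n$ with
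\[
\frac1n\sum_{i=1}^n\norm{X_i-Y_i}^2\le D,\qquad
W_2^2\Big(p_X,\frac1n\sum_{i=1}^n p_{Y_i}\Big)\le P.
\]
Let $\ell(M)$ be the length of $M$. Then $R^{(\infty)}(\Theta)$ is the infimum of $\limsup_n\frac1n\E[\ell(M)]$ over sequences of such codes.
\end{definition}

\begin{theorem}\label{thm:code}
For $X\sim\N(\mu,\sigma^2)$ and non-empty $\Theta$, we have $R^{(\infty)}(\Theta)=R_\Theta$. When $R_\Theta<\infty$, there are codes for $\Theta$ with $\E[\ell(M)]\le nR_\Theta+\log n+O(1)$ whose encoders depend on $\Theta$ only through $R_\Theta$.
\end{theorem}

In \cite{zhang} this is obtained by simulating the Gaussian channel from $X^n$ to $Z^n$. By Lemma~\ref{lem:exchange}, it is enough to deliver a standard Gaussian vector that is sufficiently correlated with $X^n$. The first shared Gaussian vector that makes a small enough angle with $X^n$ will do.

\section{Discussion}

\textbf{Comparison of Proofs.} The route through \cite{freirich,qu} replaces a reconstruction $Y$ by $T=\E[X|Y]$. It proves a formula for the best decoder based on $T$, using orthogonality, the triangle inequality between three laws in Wasserstein space, and interpolation along an optimal coupling. It then bounds $\norm{T}$ and $W_2(p_X,p_T)$, minimizes the resulting expression over $\norm{T}$, and matches the minimum with a construction. Our proof retains only the two bounds. It needs no decoder formula, optimal coupling or minimization. Unlike the proof in \cite{zhang}, it also needs no reduction to Gaussian reconstructions and no analysis of active constraints. The only outside facts used for Theorem~\ref{thm:main} are the triangle inequality in $L^2$, Gaussian regression, data processing, and two properties of differential entropy \cite{cover}: conditioning does not increase it, and $h(V)\le\frac12\log(2\pi e\norm{V}^2)$.

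\medskip\noindent
\textbf{Limitations.} The universality theorem, the closed form and the asymptotic rate are all due to \cite{zhang}; what we offer is the argument. We do not revisit the results of that paper for general sources. The exchange relies on the best direction having the law of the source. This can fail for Gaussian vectors with unequal eigenvalues, and exact universality can then fail as well \cite{qu}.

\section{Conclusion}

For a scalar Gaussian source, the encoder need only secure the best angle with the source, and each decoder need only choose a length. This proves universality before the tradeoff has been computed, and it leads to both the closed form and an elementary code.

\appendix
\section{Theoretical Results}

Throughout the appendix, $X\sim\N(0,1)$.

\subsection{Gaussian Case}\label{app:main}

\begin{restated}{Lemma~\ref{lem:exchange}}
If $(D,P)\in\Omega(R)$, there is $t\ge0$ such that $tS$ meets $(D,P)$ for every $S\sim\N(0,1)$ with $\E[XS]\ge\rho_R$.
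\end{restated}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
For any such $S$ and any $t\ge0$, expanding the square and using the coupling $(S,tS)$ give
\begin{equation}\label{eq:upper}
\norm{X-tS}^2\le 1+t^2-2t\rho_R,\qquad W_2(p_X,p_{tS})\le|1-t|.
\end{equation}
Every $Y$ with $\norm{Y}=t<\infty$ obeys the opposite bounds:
\begin{equation}\label{eq:lower}
\norm{X-Y}^2\ge 1+t^2-2t\rho_{I(X;Y)},\qquad W_2(p_X,p_Y)\ge|1-t|.
\end{equation}
The second is the triangle inequality in $L^2$, applied to each coupling. The first says that $\E[XY]\le t\rho_{I(X;Y)}$, which is Cauchy--Schwarz if $t=0$ or $I(X;Y)=\infty$. Otherwise put $r=\E[XY]/t$. Since $\norm{X-rY/t}^2=1-r^2$,
\[
I(X;Y)=h(X)-h(X-rY/t\mid Y)\ \ge\ h(X)-h(X-rY/t)\ \ge\ -\tfrac12\log(1-r^2),
\]
so $r\le\rho_{I(X;Y)}$, as needed.

If $D=\infty$, take $t=1$. Otherwise choose $Y_k$ meeting $(D,P)$ with $I(X;Y_k)\to R(D,P)\le R$. Since $\norm{Y_k}\le1+\sqrt D$, we may pass to a subsequence on which $\norm{Y_k}\to t$. Taking limits in \eqref{eq:lower} gives
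\begin{equation}\label{eq:limit}
1+t^2-2t\rho_R\le D,\qquad |1-t|\le\sqrt P .
\end{equation}
By \eqref{eq:upper}, $tS$ meets $(D,P)$.
\end{proof}

\begin{restated}{Theorem~\ref{thm:main}}
$R(\Theta)=R_\Theta$, and $\Theta\subseteq\Omega(p_{Z|X})=\Omega(I(X;Z))$ for every $Z$ jointly Gaussian with $X$ that has $I(X;Z)=R_\Theta$.
\end{restated}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Data processing gives $\Omega(p_{Z|X})\subseteq\Omega(I(X;Z))$ for every representation $Z$. In particular, $R(\Theta)\ge R_\Theta$.

Now let $Z$ be jointly Gaussian with $X$, with $I(X;Z)=R=R_\Theta$. Then $\E[X|Z]\sim\N(0,\rho^2)$ for some $\rho\in[0,1]$, and $X-\E[X|Z]\sim\N(0,1-\rho^2)$ is independent of $Z$. Hence $R=-\frac12\log(1-\rho^2)$, that is, $\rho=\rho_R$. Let the decoder form $S=\E[X|Z]/\rho$, or draw an independent $S\sim\N(0,1)$ if $\rho=0$. In both cases $S\sim\N(0,1)$ and $\E[XS]=\rho_R$, so Lemma~\ref{lem:exchange} gives
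\[
\Theta\subseteq\Omega(R)\subseteq\Omega(p_{Z|X}).
\]
Such a $Z$ exists: take $Z=\rho_RX+\sqrt{1-\rho_R^2}\,N$ with $N\sim\N(0,1)$ independent of $X$. Thus $R(\Theta)\le R_\Theta$.
\end{proof}

\subsection{The Rate-Distortion-Perception Function}

\begin{proof}[Proof of Corollary~\ref{cor:formula}]
We have $R(D,P)\le R$ if and only if some $t\ge0$ satisfies \eqref{eq:limit}. Necessity was shown in the proof of Lemma~\ref{lem:exchange}. For sufficiency, apply \eqref{eq:upper} to $S=\rho_RX+\sqrt{1-\rho_R^2}\,N$. The reconstruction $tS$ is jointly Gaussian with $X$ and has $I(X;tS)\le R$. Taking $R=R(D,P)$ also proves attainment.

Write $\rho=\rho_R$ and $m=1-\sqrt P$. Since $1+t^2-2t\rho=1-\rho^2+(t-\rho)^2$, the best gain allowed by $|1-t|\le\sqrt P$ is $t=\max\{\rho,m\}$. Therefore $R(D,P)=-\frac12\log(1-\rho^2)$, where $\rho$ is the least number in $[0,1]$ with
\[
f(\rho):=1-\rho^2+\big((m-\rho)_+\big)^2\le D .
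\]
If $m>\sqrt{|1-D|}$, then $f$ falls linearly from $1+m^2>D$ to $1-m^2<D$ on $[0,m]$, so $\rho=(1+m^2-D)/(2m)$. Suppose instead that $m\le\sqrt{|1-D|}$. For $D>1$ we have $f(0)\le D$, so $\rho=0$. For $D\le1$ we have $f(\sqrt{1-D})=D$, and no smaller value works because $f(\rho)\ge1-\rho^2$. Substituting these values and undoing the normalization gives the formula.
\end{proof}

\subsection{Achievability of Universal Representations}\label{app:code}

\begin{proof}[Proof of Theorem~\ref{thm:code}]
(a) \emph{Converse.} Take a code for $\Theta$ and a pair $(D,P)\in\Theta$. Let $J$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Then $Y_J$ meets $(D,P)$ as a reconstruction of $X_J\sim\N(0,1)$. The $X_i$ are independent, $U$ is independent of $X^n$, and $J$ is independent of $X_J$, so
\[
\E[\ell(M)]\ge H(M|U)\ge I(X^n;Y^n)\ge\sum_{i=1}^nI(X_i;Y_i)=nI(X_J;Y_J,J)\ge nR(D,P).
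\]
Hence $R^{(\infty)}(\Theta)\ge R_\Theta$.

\medskip\noindent
(b) \emph{Construction.} Assume $R=R_\Theta<\infty$. Take $n\ge2$ large enough that $c=(1+2/n)\rho_R<1$, and let $|\cdot|$ be the Euclidean norm on $\mathbb{R}^n$. The seed consists of independent vectors $G_1,G_2,\ldots\sim\N(0,I_n)$. The encoder sends the first index $K$ for which
\[
\langle X^n,G_K\rangle\ge c\,|X^n|\,|G_K|,
\]
and each decoder forms $S^n=G_K$. By rotational symmetry, given any $X^n\ne0$, each trial succeeds with the same probability $p$. This is the normalized area of the cap $\{u:|u|=1,\ u_1\ge c\}$.

\emph{Losses.} With $\varphi$ the standard Gaussian density on $\mathbb{R}^n$, the pair $(X^n,S^n)$ has density
\[
p^{-1}\varphi(x)\,\varphi(s)\,\mathbf 1\{\langle x,s\rangle\ge c|x||s|\}.
\]
This is symmetric in $x$ and $s$, so $S^n\sim\N(0,I_n)$. The indicator depends only on directions, so $|X^n|$ and $|S^n|$ are independent. The density is also unchanged when the coordinates of $x$ and $s$ are permuted together. Consequently, for every $i$,
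\[
\E[X_iS_i]=\frac1n\E\langle X^n,S^n\rangle\ \ge\ \frac cn\,(\E|G_1|)^2\ \ge\ \frac cn\cdot\frac{(\E|G_1|^2)^3}{\E|G_1|^4}=\frac{cn}{n+2}=\rho_R ,
\]
where we used H\"older's inequality, $\E|G_1|^2=n$ and $\E|G_1|^4=n(n+2)$. For $(D,P)\in\Theta$, the decoder outputs $Y^n=tS^n$, with $t$ from Lemma~\ref{lem:exchange}. Every coordinate then meets $(D,P)$, and all coordinates have the same law.

\emph{Rate.} Let $v_k$ be the volume of the unit ball in $\mathbb{R}^k$. The cap projects orthogonally onto a ball of radius $\sqrt{1-c^2}$ in $\mathbb{R}^{n-1}$, so its area is at least $v_{n-1}(1-c^2)^{(n-1)/2}$. The whole sphere has area $nv_n\le2nv_{n-1}$. Thus $p\ge(1-c^2)^{n/2}/(2n)$. The index $K$ is geometric with parameter $p$, so $H(K)\le\log(e/p)$, and a Shannon code for $K$ has
\[
\E[\ell(M)]\le H(K)+1\le-\frac n2\log(1-c^2)+\log(4en)=nR+\log n+O(1).
\]
The last step holds because $c=\rho_R+O(1/n)$ and $\rho_R<1$.

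For the finitely many smaller blocklengths, pad $X^n$ with independent standard Gaussians from the seed, apply a longer code, and discard the extra outputs. The constraints still hold, since they hold in each coordinate.
\end{proof}

\end{document}
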